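\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\FT}{\mathcal{F}}

\begin{document}
\title{\sc Partial Effects and Slopes in Nonlinear Fixed-$T$ Panel Data Models with Interactive Fixed Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing estimators of probit and logit models with interactive fixed effects need the number of time periods, $T$, to grow with the number of units, $N$. This paper provides estimators that work with $T$ fixed. The regressors follow an $m$-factor model with bounded idiosyncratic errors, whose distribution is unknown but common to all units. If these errors are serially independent, $m+1$ periods suffice to estimate average partial effects at the rate $N^{-1/2+o(1)}$. The outcome equation may be unknown and unit-specific, as long as it is analytic. Neither the number of periods nor the rate can be improved in general. With $2m+1$ periods, the same rate is attained for probit and logit slopes, including their scale.
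\end{abstract}

\section{Introduction}\label{sect:intro}

Neyman and Scott (1948) showed that a parameter shared by many units can be estimated inconsistently when each unit brings a parameter of its own. Their ``incidental parameter problem'' is at its most serious in nonlinear panel data models. Whether a person works, whether a firm exports and how many patents it files all depend on unobserved characteristics, and the return to these characteristics changes with aggregate conditions. Interactive fixed effects capture this by multiplying unit-specific loadings with time-specific factors. The data on such outcomes typically cover many units, $N$, but few time periods, $T$.

The available estimators are not designed for such data. Boneva and Linton (2017), Chen et al.\ (2021), and Chen and Zhang (2023) estimate the loadings of every unit, which requires $T\to\infty$. The last two papers take $T$ proportional to $N$, as does the recent bootstrap theory of Xu et al.\ (2026). With $T$ fixed, the results are mostly negative. Even with a single additive effect, the two-period binary choice slope is identified from bounded regressors only in the logit model (Chamberlain, 2010; see also Johnson, 2004), and there average effects are only set identified (Davezies et al., 2021). With factors, the conditional logit needs a non-zero vector in $\{-1,0,1\}^T$ that is orthogonal to all of them (Dano et al., 2025), and generically there is none. Freyberger (2018) obtains identification under completeness conditions that a binary outcome cannot meet when the loadings vary continuously.\footnote{Other routes are to assume that the regressors predict the heterogeneity only through a known index (Altonji and Matzkin, 2005, and Liu et al., 2021), to observe a special regressor (Honor\'e and Lewbel, 2002), or to let an approximation error vanish as $T$ grows (Chernozhukov et al., 2026). None of them is used here.}

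Linear models are different. The common correlated effects (CCE) approach of Pesaran (2006) replaces the factors by cross-section averages, and it remains valid when $T$ is fixed (Westerlund et al., 2019). Ditzen et al.\ (2026) carry this over to threshold regression. Their key idea is to defactor with the averages of the regressors alone, which keep their factor structure when the outcome is nonlinear, and then to apply least squares. R\"ucker et al.\ (2026) treat high-dimensional additive models in a similar way. In both papers, however, the interactive effects are added to the outcome and can be projected out of it. No projection removes them from inside a probit function.

The aim of this paper is to solve the fixed-$T$ problem for outcomes of this kind. We borrow the defactoring step of Ditzen et al.\ (2026), but apply it only to the regressors and leave the outcome alone. A defactored regressor is a noisy measurement of the idiosyncratic part of that regressor, and this part is unrelated to all unit heterogeneity. The fixed effects problem thereby becomes a random effects problem with measurement error. The price is that the idiosyncratic errors of the regressors must have the same distribution for all units, with limited serial dependence.

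Three results follow. First, average partial effects (APEs) can be estimated at the rate $N^{-1/2+o(1)}$ by convex programming, from as few periods as linear CCE needs. Second, no fewer periods will do, and the $N^{o(1)}$ term cannot be replaced by any given subpolynomial sequence. Third, probit and logit slopes can be estimated at the same rate. We know of no earlier estimator that is consistent for these parameters with $T$ fixed, generic factors, bounded regressors, and no model for the distribution of the loadings or of the regressor errors.

Our estimating equations are not themselves new. They are versions of the identity of Kotlarski (1967), which has been used for regression by Schennach (2004), for panels by Evdokimov (2010), and in linear form by Kato et al.\ (2021). Deaner (2018) also uses other periods as proxies. The difficulty is the rate. Fast rates in this literature rest on lower bounds for characteristic functions (Schennach, 2004, and Comte and Kappus, 2015), whereas those of bounded variables typically have zeros and can decay faster than any power. Without such bounds, Evdokimov and White (2012) prove identification, and Capitao-Miniconi et al.\ (2024) estimate the characteristic function at a nearly parametric rate on a fixed neighbourhood of the origin. We obtain that rate at all frequencies up to any multiple of $\log N$, which is what a logit response requires.

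Section \ref{sect:mod} sets out the model and the estimators, and Section \ref{sect:asy} gives their asymptotic properties. Section \ref{sect:appl} applies the theory to limited dependent variable models, and Section \ref{sect:concl} concludes. The proofs are in the appendix.

\section{Model and toolbox}\label{sect:mod}

The $k\times1$ vector of regressors satisfies
\begin{equation}\label{eq:x}
x_{i,t}=\Lambda_i'f_t+v_{i,t},
\end{equation}
where $f_t$ is an $m\times1$ vector of unobserved factors, $m\ge1$, $\Lambda_i$ is an $m\times k$ matrix of loadings, and $v_{i,t}$ is an idiosyncratic error. Factors and loadings are non-random. Stacking over time gives $X_i=F\Lambda_i+V_i$, where $X_i$ and $V_i$ are $T\times k$ and $F$ is $T\times m$. For a set of periods $A$, the corresponding rows are denoted by $X_{i,A}$, $V_{i,A}$ and $F_A$. A bar denotes a cross-section average.

Let $y_i$ be a scalar outcome, and let $A$ be the set of periods whose regressors affect it. Put $d:=k|A|$, and let $x_i$, $v_i$ and $\ell_i$ be the $d\times1$ vectors that stack $x_{i,t}$, $v_{i,t}$ and $\Lambda_i'f_t$ over $t\in A$. The outcome equation is
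\begin{equation}\label{eq:y}
\E(y_i\mid X_i)=g_i(x_i),
\end{equation}
where $g_i$ is an unknown function that may differ across units and be related to $\Lambda_i$ in any way. The leading example is
\begin{equation}\label{eq:bin}
y_{i,t}=\mathbb{I}(\beta_0'x_{i,t}+\mu_i'f_t\ge\varepsilon_{i,t}),
\end{equation}
where $\mathbb{I}(\cdot)$ is the indicator function and $\varepsilon_{i,t}$ is independent of $V_i$ with distribution function $G$. Here we may take $y_i=y_{i,t}$, $A=\{t\}$ and $g_i(x)=G(\beta_0'x+\mu_i'f_t)$. Random slopes and unit-specific links are also covered. So are lagged outcomes, with $A=\{1,\dots,t\}$ and an initial condition that is independent of $V_i$.

Denote by $p_0$ the distribution of $v_i$. The average response function and the APE are
\begin{equation}
g_0(v):=\frac1N\sum_{i=1}^Ng_i(\ell_i+v),\qquad
\tau_0:=\frac1N\sum_{i=1}^N\E[\nabla g_i(x_i)]=\int\nabla g_0\,dp_0 .
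\end{equation}
Their dependence on $N$ is suppressed. If $v_i$ were observed, $g_0$ could be estimated by regressing $y_i$ on it. The toolbox achieves the same thing without $v_i$, in three steps.

The first step is to defactor. Choose a set of periods $B$ that is disjoint from $A$. If $F_B$ has full column rank, then $W:=F_A(F_B'F_B)^{-1}F_B'$ satisfies $F_A=WF_B$. Stacking the rows of $X_{i,A}-WX_{i,B}$ therefore gives
\begin{equation}\label{eq:z}
z_i=v_i+\eta_i,
\end{equation}
where $\eta_i$ stacks the rows of $-WV_{i,B}$. The loadings have disappeared. When $A=\{t\}$ and $B$ contains all other periods, $z_i$ is proportional to row $t$ of the usual defactored regressor matrix. The feasible version $\hat z_i$ replaces $W$ by
\begin{equation}
\hat W:=\bar X_A\bar X_B'(\bar X_B\bar X_B'+N^{-1/2}I_{|B|})^{-1}.
\end{equation}
Because of the ridge term, $m$ need not be known.

The second step is least squares. Let $K(u):=\prod_{j=1}^d\max(1-|u_j|,0)$, which has a fixed bandwidth, and define
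\begin{equation}
\begin{pmatrix}\hat\kappa_1(u)\\ \hat\kappa_x(u)\\ \hat\kappa_y(u)\end{pmatrix}
:=\frac1N\sum_{i=1}^N\begin{pmatrix}1\\ x_i-\bar x\\ y_i\end{pmatrix}K(u-\hat z_i).
\end{equation}
Write $hp$ for the measure with density $h$ relative to $p$, so that $vp$ has density $h(v)=v$, and write $*$ for convolution. Put $\nu_0:=g_0p_0$ and $\kappa(u):=\E K(u-\eta_i)$. If $\eta_i$ is independent of $v_i$, the three functions above estimate
\begin{equation}\label{eq:kappa}
\kappa_1:=p_0*\kappa,\qquad\kappa_x:=(vp_0)*\kappa,\qquad\kappa_y:=\nu_0*\kappa .
\end{equation}
Convolution is commutative, and so $(vp_0)*\kappa_1=p_0*\kappa_x$ and $\nu_0*\kappa_1=p_0*\kappa_y$. This suggests the criterion
\begin{equation}\label{eq:ssr}
SSR(p,\nu):=\|(vp)*\hat\kappa_1-p*\hat\kappa_x\|_2^2+\|\nu*\hat\kappa_1-p*\hat\kappa_y\|_2^2,
\end{equation}
where $\|\cdot\|_2$ is the $L^2(\R^d)$ norm. Given constants $R$ and $M$, let $\mathcal P$ consist of the pairs $(p,\nu)$ of measures on $\mathcal C:=[-R,R]^d$ such that $p$ is a probability measure and $\nu$ is a signed measure with total variation at most $M$. The estimator $(\hat p,\hat\nu)$ is any element of $\mathcal P$ that minimizes $SSR$ to within $1/N$. This is a convex quadratic problem.

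The third step recovers $g_0$. Given $\rho>0$, define
\begin{equation*}
U_\rho:=\{\zeta\in\mathbb C^d:|\mathrm{Re}\,\zeta_j|<R+\rho\text{ and }|\mathrm{Im}\,\zeta_j|<\rho\text{ for all }j\}.
\end{equation*}
Let $\mathcal G$ be the set of holomorphic functions on $U_\rho$ that are real at real arguments and bounded in modulus by $M$. For a signed measure $\nu$, put
\begin{equation}
\FT\nu(\xi):=\int e^{\ii\xi'v}d\nu(v),\qquad\|\nu\|_{(J)}:=\sup_{\xi\in\R^d:\,\|\xi\|\le J\log N}|\FT\nu(\xi)| .
\end{equation}
In the spirit of Lepski (1990), find the largest positive integer $J\le\log N$ for which some $g\in\mathcal G$ satisfies the convex constraint
\begin{equation}\label{eq:ghat}
\|g\hat p-\hat\nu\|_{(J)}\le N^{-1/2+1/J}.
\end{equation}
Let $\hat g$ be such a $g$, or an arbitrary element of $\mathcal G$ if there is none.\footnote{Probabilities are to be read as outer probabilities if these choices are not measurable.} The APE estimator and the confidence set are
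\begin{align}
\hat\tau&:=\int\nabla\hat g\,d\hat p,\\
CI&:=\Big\{\int\nabla g\,dp:\ g\in\mathcal G,\ (p,gp)\in\mathcal P,\ SSR(p,gp)\le N^{-1}\log N\Big\}.
\end{align}

\section{Asymptotic results}\label{sect:asy}

\subsection{Assumptions}

All limits are taken as $N\to\infty$, with $T$, $F$ and the distribution of $V_i$ held fixed. The Euclidean or Frobenius norm is written $\|\cdot\|$, and w.p.a.1 stands for with probability approaching one.

\begin{assumption}[Time dimension and factors]\label{ass:t}
$A$ and $B$ are disjoint, and $\mathrm{rank}(F_B)=m$.
\end{assumption}

\begin{assumption}[Loadings]\label{ass:load}
$\sup_i\|\Lambda_i\|<\infty$ and $\bar\Lambda\to\Lambda$, where $\mathrm{rank}(\Lambda)=m\le k$.
\end{assumption}

Assumption \ref{ass:t} can be met with $T=|A|+m$, which is $m+1$ in a static model. Assumption \ref{ass:load} is the usual CCE rank condition. Both concern the regressors only. The heterogeneity in the outcome need not have a factor structure.

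\begin{assumption}[Errors]\label{ass:err}\
\begin{enumerate}
\item[(a)] $(y_i,V_i)$ is independent across $i$, and $\sup_i\E(y_i^2)<\infty$.
\item[(b)] $V_i$ is bounded, has mean zero, and has the same distribution for all $i$.
\item[(c)] $V_{i,A}$ is independent of $V_{i,B}$.
\item[(d)] The support $S$ of $p_0$ is a convex subset of $\mathcal C$ with non-empty interior. The absolutely continuous part of $p_0$ has a density that is positive almost everywhere on $S$.
\end{enumerate}
\end{assumption}

Part (b) separates our model from one in which the heterogeneity may depend on the regressors in an arbitrary way. R\"ucker et al.\ (2026) also take the regressor errors to be identically distributed across units, but Ditzen et al.\ (2026) do not. Boundedness rules out identification at infinity. Nothing is assumed about the smoothness of the density, or about the zeros or decay of the characteristic function.

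Part (c) allows for heteroskedasticity over time, and for moving average errors if $B$ is far enough from $A$.\footnote{Autoregressive errors can be handled by quasi-differencing. Suppose that $v_{i,t}=\varpi v_{i,t-1}+e_{i,t}$, with $e_{i,t}$ independent of the past, and that $B$ comes after $A$. Then $x_{i,t}-\varpi x_{i,t-1}$ satisfies \eqref{eq:x} with factors $f_t-\varpi f_{t-1}$ and errors $e_{i,t}$. If these factors have rank $m$ over $B$ and $\varpi$ is estimated $\sqrt N$-consistently, the proofs apply with the quasi-differences in place of $X_{i,B}$.} Serial correlation in the errors of the outcome equation is unrestricted.

\begin{assumption}[Response]\label{ass:g}
Equation \eqref{eq:y} holds, and $g_0\in\mathcal G$ for all $N$.
\end{assumption}

The constants $R$, $\rho$ and $M$ play the role of a compact parameter space, and conservative values will do. The probit and logit models satisfy Assumption \ref{ass:g} whatever the values of $\mu_i$, because both distribution functions are bounded on the strip $|\mathrm{Im}\,s|\le1$. The same is true of Tobit models with normal errors and of exponential mean models, provided that the loadings are bounded and the Tobit variances are bounded away from zero and infinity.

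\subsection{Results}

\begin{theorem}\label{th:main}
Under Assumptions \ref{ass:t}--\ref{ass:g}, for every $\delta>0$:
\begin{enumerate}
\item[(a)] $\sup_{v\in S}|\hat g(v)-g_0(v)|=O_p(N^{-1/2+\delta})$;
\item[(b)] $\hat\tau-\tau_0=O_p(N^{-1/2+\delta})$;
\item[(c)] $\tau_0\in CI$ w.p.a.1, and the diameter of $CI$ is $O_p(N^{-1/2+\delta})$.
\end{enumerate}
\end{theorem}

The estimators do not depend on $\delta$, and the exponent does not deteriorate with the number of regressors or factors. The reason is a balance between two facts. An analytic function is determined to within $1/N$ by frequencies of order $\log N$. At these frequencies, the characteristic function of any bounded variable exceeds $N^{-\delta}$ outside a set of vanishing relative size. The proof passes around this exceptional set in the complex plane.

The next theorem shows that there is no slack in the number of periods or in the rate.

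\begin{theorem}\label{th:low}\
\begin{enumerate}
\item[(a)] If $T=m$, no estimator of $\tau_0$ is consistent under Assumptions \ref{ass:load}--\ref{ass:g}, even if the outcome equation is known to be linear.
\item[(b)] Let $\omega_N\ge1$ satisfy $\log\omega_N=o(\log N)$. There is a design for the regressors that satisfies Assumptions \ref{ass:t}--\ref{ass:err} such that, for every estimator $\tilde\tau$,
\begin{equation*}
\limsup_{N\to\infty}\,\sup\,\mathbb P(|\tilde\tau-\tau_0|\ge\omega_NN^{-1/2})\ge3/8 .
\end{equation*}
The supremum is over binary outcomes that satisfy Assumption \ref{ass:g} with $R=\rho=M=1$. The bound holds even if $V_i$ is observed and $p_0$ is known.
\end{enumerate}
\end{theorem}

Part (b) rules out a general guarantee such as $N^{-1/2}(\log N)^{100}$. Faster rates may be possible for particular error distributions, but Theorem \ref{th:main}(b) is the best that can be said for all of them, and an observer of $V_i$ could say no more.

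\section{Application}\label{sect:appl}

We now turn from partial effects to the slopes of the standard limited dependent variable models. In several of them the slope is a known multiple of the APE.

\begin{corollary}\label{cor}
Let Assumptions \ref{ass:t}--\ref{ass:g} hold with $A=\{t\}$ and $g_i(x)=G_i(\beta_0'x)$, where the functions $G_i$ are unknown. Suppose that $\omega_0:=N^{-1}\sum_{i=1}^N\E[G_i'(\beta_0'x_i)]$ is positive and bounded away from zero. For every $\delta>0$, the following estimators have errors that are $O_p(N^{-1/2+\delta})$:
\begin{enumerate}
\item[(a)] $\hat\tau/\|\hat\tau\|$ for $\beta_0/\|\beta_0\|$, if $\beta_0\ne0$;
\item[(b)] $\hat\tau/[N^{-1}\sum_{i=1}^N\mathbb I(y_i>0)]$ for $\beta_0$, if $y_i=\max(0,\beta_0'x_i+\mu_i'f_t+\varepsilon_{i,t})$ with $\varepsilon_{i,t}$ continuously distributed and independent of $V_i$;
\item[(c)] $\hat\tau/\bar y$ for $\beta_0$, if $g_i(x)=\exp(\beta_0'x+\mu_i'f_t)$.
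\end{enumerate}
\end{corollary}

This follows from Theorem \ref{th:main}(b), because $\tau_0=\omega_0\beta_0$ and because the denominators in (b) and (c) equal $\omega_0+O_p(N^{-1/2})$.

The scale of $\beta_0$ in \eqref{eq:bin} is harder to recover. In a single period, a smaller slope cannot be told apart from more dispersed loadings. Across $m+1$ periods it can, because the interactive effects are confined to a hyperplane and the errors $\varepsilon_{i,t}$ are not. We therefore take $|A|\ge m+1$ and $y_i:=\prod_{t\in A}y_{i,t}$. Define
\begin{equation*}
\gamma_i:=\bar\Lambda'(\bar\Lambda\bar\Lambda')^{-1}(\Lambda_i\beta_0+\mu_i),
\end{equation*}
so that the index in \eqref{eq:bin} equals $\beta_0'v_{i,t}+f_t'\bar\Lambda\gamma_i$. In the third step of the toolbox, replace $\mathcal G$ by the set of functions
\begin{equation}\label{eq:gpar}
g_{\beta,H}(v):=\int\prod_{t\in A}G(\beta'v_t+\bar x_t'\gamma)\,dH(\gamma),
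\end{equation}
where $\|\beta\|\le C_0$ and $H$ is a probability measure on $\{\|\gamma\|\le C_0\}$. These functions belong to $\mathcal G$ if $\rho\le1/(\sqrt kC_0)$ and $M\ge e^{|A|/2}$, and we choose $\rho$ and $M$ accordingly. The step is now a search over $\beta$ with a convex problem in $H$ at each point. Denote the selected values by $(\hat\beta,\hat H)$.

\begin{theorem}\label{th:slope}
Let \eqref{eq:bin} hold, with $\varepsilon_{i,t}$ independent over $t$ and independent of $V_i$, and with $G$ the standard normal or the standard logistic distribution function. Let Assumptions \ref{ass:t}--\ref{ass:err} hold with $|A|\ge m+1$, and suppose that $\|\beta_0\|\le C_0$ and $\max_i\|\gamma_i\|\le C_0$ for all large $N$. Then $\hat\beta-\beta_0=O_p(N^{-1/2+\delta})$ for every $\delta>0$.
\end{theorem}

Hence $T=2m+1$ is enough, and the factors need not satisfy any arithmetic relation. The exponent $1/2$ cannot be exceeded, since it is the parametric one when the loadings are known. We do not claim that $2m+1$ is the smallest possible number of periods.

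\section{Conclusions}\label{sect:concl}

Defactoring with the averages of the regressors is useful even when the interactive effects cannot be projected out of the outcome. It gives fixed-$T$ estimators of APEs, and of probit, logit, Tobit and exponential mean slopes, that converge at nearly the parametric rate. The results are asymptotic, with constants that depend on the distribution of the regressor errors, and we report no simulations. The confidence set is conservative. Limit distributions and unrestricted serial dependence in the regressor errors remain open.

\appendix
\section{Proofs}

Put $L:=\log N$. The letter $C$ denotes a positive constant that may change from line to line. It does not depend on $N$, or on the candidate measures and functions under consideration. Let $SSR_0$ be \eqref{eq:ssr} with \eqref{eq:kappa} in place of $\hat\kappa_1$, $\hat\kappa_x$ and $\hat\kappa_y$, that is,
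\begin{equation*}
SSR_0(p,\nu)=\|[(vp)*p_0-p*(vp_0)]*\kappa\|_2^2+\|[\nu*p_0-p*\nu_0]*\kappa\|_2^2 .
\end{equation*}
Clearly $SSR_0(p_0,\nu_0)=0$.

\begin{lemma}\label{l:dev}
$\sup_{\mathcal P}|SSR^{1/2}-SSR_0^{1/2}|=O_p(N^{-1/2})$.
\end{lemma}

\begin{proof}
We have $\bar X=F\bar\Lambda+\bar V$ with $\bar V=O_p(N^{-1/2})$. Hence $m$ singular values of $\bar X_B$ are bounded away from zero w.p.a.1, and the others are $O_p(N^{-1/2})$. Put $\Pi:=(\bar X_B\bar X_B'+N^{-1/2}I)^{-1}$. The singular values of $\bar X_B'\Pi$ are $s/(s^2+N^{-1/2})$, where $s$ runs over those of $\bar X_B$. Thus $\bar X_B'\Pi=O_p(1)$, and also $N^{-1/2}\Pi=O(1)$. From $\bar X_A=W\bar X_B+\bar V_A-W\bar V_B$ we get
\begin{equation*}
\hat W-W=-N^{-1/2}W\Pi+(\bar V_A-W\bar V_B)\bar X_B'\Pi .
\end{equation*}
The second term is $O_p(N^{-1/2})$. So is the first, because $W=Z(\bar X_B-\bar V_B)'$ with the bounded matrix $Z:=F_A(F_B'F_B)^{-1}(\bar\Lambda\bar\Lambda')^{-1}\bar\Lambda$. Since $X_i$ is bounded, $\max_i\|\hat z_i-z_i\|=O_p(N^{-1/2})$.

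Next, $\|K(\cdot-z)-K(\cdot-z')\|_2\le C\|z-z'\|$ and $N^{-1}\sum_i|y_i|=O_p(1)$. Replacing $\hat z_i$ by $z_i$ and $\bar x$ by $\bar\ell$ therefore changes $\hat\kappa_1$, $\hat\kappa_x$ and $\hat\kappa_y$ by $O_p(N^{-1/2})$ in $L^2$. After this change they are averages of independent $L^2$-valued variables with bounded second moments, and so are within $O_p(N^{-1/2})$ of their means.

The pair $(v_i,\eta_i)$ has independent components and the same distribution for all $i$. Moreover, $\sum_i(\ell_i-\bar\ell)=0$ and $\E(y_i\mid V_i)=g_i(\ell_i+v_i)$. The means are therefore given by \eqref{eq:kappa}. Finally, convolution with $p$, $vp$ or $\nu$ is a bounded operator on $L^2$, uniformly over $\mathcal P$.
\end{proof}

Let $\Phi:=\FT\kappa_1$. This is the characteristic function of a bounded random vector, and it does not depend on $N$. Call $\xi\in\R^d$ \emph{$r$-good} if $|\Phi(\xi)|\ge e^{-r}$.

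\begin{lemma}\label{l:good}
Fix $J,\alpha>0$. For all large $N$, every ball in $\R^d$ with radius $\alpha L$ and centre in $\{\|\xi\|\le JL\}$ contains an $\alpha L$-good point.
\end{lemma}

\begin{proof}
Let $\kappa_1$ be supported in the ball of radius $R_1$, and let $u$ be a unit vector. The entire function $h(s):=e^{\ii R_1s}\Phi(su)$ is bounded by one in the upper half-plane, and $h(\ii)\ge e^{-2R_1}$. The Poisson--Jensen inequality $\log|h(\ii)|\le\pi^{-1}\int_\R(1+s^2)^{-1}\log|h(s)|\,ds$ gives
\begin{equation*}
\int_\R\frac{-\log|\Phi(su)|}{1+s^2}\,ds\le2\pi R_1 .
\end{equation*}
Hence $\lambda^{-2}\int_0^\lambda-\log|\Phi(su)|\,ds$ is at most $4\pi R_1$ for $\lambda\ge1$, and it tends to zero as $\lambda\to\infty$ by dominated convergence. Polar coordinates and a second use of dominated convergence, over $u$, give
\begin{equation*}
\int_{\|\xi\|\le\lambda}-\log|\Phi(\xi)|\,d\xi=o(\lambda^{d+1}).
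\end{equation*}
The integrand is non-negative. With $\lambda=(J+\alpha)L$, a ball without good points would contribute at least a constant times $(\alpha L)^{d+1}$, which is impossible for large $N$.
\end{proof}

\begin{lemma}\label{l:stab}
Fix $J,\delta>0$. For all large $N$ and all $(p,\nu)\in\mathcal P$,
\begin{equation*}
\|p-p_0\|_{(J)}+\|\nu-\nu_0\|_{(J)}\le N^\delta SSR_0(p,\nu)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\epsilon:=SSR_0(p,\nu)^{1/2}$, and let $\varphi,\varphi_0,\psi,\psi_0,\chi$ be the transforms of $p,p_0,\nu,\nu_0,\kappa$. These are entire functions bounded by $Ce^{C\|\mathrm{Im}\,\xi\|}$, and $\Phi=\varphi_0\chi$. The two functions inside the norms in $SSR_0$ are supported in a fixed compact set. By the Cauchy--Schwarz inequality, for all $\xi\in\mathbb C^d$,
\begin{equation}\label{eq:wr}
\|\chi(\varphi_0\nabla\varphi-\varphi\nabla\varphi_0)(\xi)\|+|\chi(\varphi_0\psi-\varphi\psi_0)(\xi)|\le C\epsilon e^{C\|\mathrm{Im}\,\xi\|}.
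\end{equation}
Put $\lambda:=\varphi/\varphi_0$. We first show that if $r\ge1$, $\xi_1$ is $r$-good, and $\xi\in\R^d$ satisfies $\|\xi-\xi_1\|\le3r$, then
\begin{equation}\label{eq:loc}
|\varphi(\xi)-\lambda(\xi_1)\varphi_0(\xi)|+|\psi(\xi)-\lambda(\xi_1)\psi_0(\xi)|\le\epsilon e^{Cr},
\end{equation}
where $C$ does not depend on $r$.

We use the minimum modulus theorem (Levin, 1980, Chapter I, Theorem 11). Let $h$ be holomorphic on $|s|\le2eR'$ with $h(0)=1$, and let $0<\vartheta<3e/2$. Then
\begin{equation*}
\log|h(s)|\ge-\Big(2+\log\frac{3e}{2\vartheta}\Big)\log\max_{|s'|=2eR'}|h(s')|
\end{equation*}
for all $|s|\le R'$ outside a family of discs whose radii sum to at most $4\vartheta R'$.

Restrict all functions to the complex line $\xi_1+su$, where $u$ is a real unit vector such that $\xi$ lies on the line. Apply the theorem to $h(s):=\Phi(\xi_1+su)/\Phi(\xi_1)$ with $R'=6r$ and $\vartheta=1/20$. The maximum is at most $e^{Cr}$, and the diameters of the discs sum to at most $2.4r$. Some circle $|s|=r'$ with $3r\le r'\le6r$ therefore misses all the discs, and on it $|\Phi|\ge e^{-Cr}$. Since $|\chi|\le e^{Cr}$ there, we also have $|\varphi_0|\ge e^{-Cr}$.

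On this circle, \eqref{eq:wr} gives
\begin{equation*}
\Big|\frac{d\lambda}{ds}\Big|=\frac{|\chi\,u'(\varphi_0\nabla\varphi-\varphi\nabla\varphi_0)|}{|\Phi\varphi_0|}\le\epsilon e^{Cr},\qquad
|\psi-\lambda\psi_0|=\frac{|\chi(\varphi_0\psi-\varphi\psi_0)|}{|\Phi|}\le\epsilon e^{Cr}.
\end{equation*}
Integrating along the circle shows that $\lambda$ stays within $\epsilon e^{Cr}$ of a constant $\lambda_*$. Hence $\varphi-\lambda_*\varphi_0$ and $\psi-\lambda_*\psi_0$ are bounded by $\epsilon e^{Cr}$ on the circle. By the maximum principle, the same bound holds inside it. At the centre, $|\varphi_0(\xi_1)|\ge|\Phi(\xi_1)|\ge e^{-r}$, and so $|\lambda(\xi_1)-\lambda_*|\le\epsilon e^{Cr}$. This proves \eqref{eq:loc}.

If $\xi$ is also $r$-good, dividing by $\varphi_0(\xi)$ in \eqref{eq:loc} gives $|\lambda(\xi)-\lambda(\xi_1)|\le\epsilon e^{Cr}$. Now let $r=\alpha L$, and let $\xi$ be any real point with $\|\xi\|\le JL$. Cut the segment from $0$ to $\xi$ into $\lceil J/\alpha\rceil$ equal pieces. By Lemma \ref{l:good}, there is a good point within distance $r$ of each division point, and for the origin we take the origin itself. Consecutive good points are at most $3r$ apart, and $\lambda(0)=1$. The last good point $\xi_1$ therefore satisfies $|\lambda(\xi_1)-1|\le\lceil J/\alpha\rceil\epsilon e^{Cr}$. One more use of \eqref{eq:loc} yields
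\begin{equation*}
|\varphi(\xi)-\varphi_0(\xi)|+|\psi(\xi)-\psi_0(\xi)|\le C\lceil J/\alpha\rceil\epsilon N^{C\alpha}.
\end{equation*}
Since $C$ does not depend on $\alpha$, we may choose $\alpha$ so that $C\alpha<\delta$.
\end{proof}

For $S'\subset\mathcal C$, write $S'_\alpha:=S'+[-\alpha,\alpha]^d$. The next lemma applies to elements of $\mathcal G$, to their differences and, by Cauchy's estimate, to their first derivatives. The cutoff function in its proof is standard (H\"ormander, 1983, Section 1.4).

\begin{lemma}\label{l:test}
Fix $M'>0$ and $\alpha\in(0,\rho/4)$. There are constants $J_\alpha$ and $C_\alpha$ with the following property. Let $h$ be holomorphic and bounded by $M'$ on $U_{\rho/2}$. Let $\nu$ be a signed measure on a compact set $S'\subset\mathcal C$, with total variation at most $M'$. Then, for all $J\ge0$ and $N\ge3$,
\begin{equation*}
\|h\nu\|_{(J)}\le C_\alpha L^d\sup_{S'_\alpha}|h|\,\|\nu\|_{(J+J_\alpha)}+C_\alpha N^{-1}.
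\end{equation*}
\end{lemma}

\begin{proof}
Let $n:=\lceil L\rceil+d$. Rescale a fixed smooth probability density so that it is supported in $[-\alpha/(2n),\alpha/(2n)]^d$, and let $\omega$ be the convolution of $n$ copies of it with the indicator of $S'_{\alpha/2}$. Then $0\le\omega\le1$, $\omega=1$ on $S'$, and $\omega=0$ outside $S'_\alpha$. Putting each derivative on a different copy gives $|\partial_j^l\omega|\le(Cn/\alpha)^l$ for $l\le n$.

Cauchy's estimate gives $|\partial_j^lh|\le M'(4n/\rho)^l$ on $S'_\alpha$ for $l\le n$. By Leibniz's rule, $|\partial_j^n(h\omega)|\le M'(C_\alpha n)^n$, and so $|\FT(h\omega)(\xi)|\le C(C_\alpha n/\|\xi\|)^n$. Choose $J_\alpha$ so that $C_\alpha n/(J_\alpha L)\le e^{-2}$ for all $N\ge3$. After enlarging $C_\alpha$, the integral of $|\FT(h\omega)|$ over $\|\xi\|>J_\alpha L$ is then at most $C_\alpha N^{-1}$. By Fourier inversion,
\begin{equation*}
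\FT(h\nu)(\xi_0)=(2\pi)^{-d}\int\FT(h\omega)(-\xi)\,\FT\nu(\xi_0+\xi)\,d\xi .
\end{equation*}
Split this integral at $\|\xi\|=J_\alpha L$. On the inner part use $|\FT(h\omega)|\le C\sup_{S'_\alpha}|h|$, and on the outer part use $|\FT\nu|\le M'$.
\end{proof}

\begin{lemma}\label{l:remez}
For every $\delta>0$ there is an $\alpha\in(0,\rho/4)$ such that, for all large $N$ and all differences $h$ of two elements of $\mathcal G$,
\begin{equation*}
\sup_{S_\alpha}|h|+\sup_S\|\nabla h\|\le N^\delta\big(\|h\|_{L^2(p_0)}+N^{-1}\big).
\end{equation*}
\end{lemma}

\begin{proof}
The Chebyshev expansion of $h$ converges geometrically on $\mathcal C_{\rho/4}$, together with its gradient. There is thus a real polynomial $q$ of degree $n\le C_1L$ with $|h-q|+\|\nabla h-\nabla q\|\le N^{-1}$ on that cube, where $C_1$ does not depend on $\alpha$.

Let $\dot p_0$ be the density in Assumption \ref{ass:err}(d), and define
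\begin{equation*}
E:=\{v\in S:\dot p_0(v)\ge\alpha,\ |q(v)|\le\alpha^{-1}\|q\|_{L^2(p_0)}\}.
\end{equation*}
By Chebyshev's inequality, the points at which the first condition holds and the second fails have volume at most $\alpha$. The volumes of $\{v\in S:\dot p_0(v)<\alpha\}$ and $S_\alpha\setminus S$ tend to zero with $\alpha$. Hence $\lambda:=\mathrm{vol}(E)/\mathrm{vol}(S_\alpha)\to1$ as $\alpha\to0$, uniformly in $q$.

The set $S_\alpha$ is a convex body. The Remez inequality of Brudnyi and Ganzburg (1973) states that
\begin{equation*}
\sup_{S_\alpha}|q|\le T_n\bigg(\frac{1+(1-\lambda)^{1/d}}{1-(1-\lambda)^{1/d}}\bigg)\sup_E|q|,
\end{equation*}
where $T_n$ is the Chebyshev polynomial. Since $T_n(s)\le(s+\sqrt{s^2-1})^n$ for $s\ge1$, the first factor on the right is at most $N^{\delta/2}$ for small $\alpha$. Markov's inequality on coordinate segments of length $2\alpha$ gives $\sup_S|\partial_jq|\le\alpha^{-1}n^2\sup_{S_\alpha}|q|$. Combining these bounds proves the lemma.
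\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
We begin with a deterministic implication. Fix a small $\delta>0$, take $\alpha$ from Lemma \ref{l:remez}, and take $J_\alpha$ from Lemma \ref{l:test}. Suppose that $g\in\mathcal G$ and a probability measure $p$ on $\mathcal C$ satisfy
\begin{equation}\label{eq:close}
\|p-p_0\|_{(2J_\alpha)}+\|gp-\nu_0\|_{(2J_\alpha)}\le N^{-1/2+\delta}.
\end{equation}
Put $h:=g-g_0$ and $s:=\|h\|_{L^2(p_0)}$. Since $hp_0=g(p_0-p)+(gp-\nu_0)$, Lemma \ref{l:test} with $S'=\mathcal C$ gives $\|hp_0\|_{(J_\alpha)}\le N^{-1/2+2\delta}$ for large $N$.

Apply Lemma \ref{l:test} again, now to the measure $hp_0$ with $S'=S$ and $J=0$. Together with Lemma \ref{l:remez}, this gives
\begin{equation*}
s^2=\|h\cdot hp_0\|_{(0)}\le C_\alpha L^dN^\delta(s+N^{-1})N^{-1/2+2\delta}+C_\alpha N^{-1}.
\end{equation*}
Hence $s\le N^{-1/2+4\delta}$ for large $N$. Furthermore,
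\begin{equation*}
\int\nabla g\,dp-\tau_0=\int\nabla g\,d(p-p_0)+\int\nabla h\,dp_0 .
\end{equation*}
We bound the first term by Lemma \ref{l:test}, and both $\sup_S|h|$ and the second term by Lemma \ref{l:remez}. It follows that \eqref{eq:close} implies, for large $N$,
\begin{equation}\label{eq:concl}
\sup_S|g-g_0|+\Big\|\int\nabla g\,dp-\tau_0\Big\|\le N^{-1/2+6\delta}.
\end{equation}

We next verify \eqref{eq:close} for $(\hat p,\hat g)$. By Lemma \ref{l:dev}, $SSR(p_0,\nu_0)=O_p(N^{-1})$, and therefore $SSR_0(\hat p,\hat\nu)=O_p(N^{-1})$. By Lemma \ref{l:stab}, for all fixed $J,\delta'>0$,
\begin{equation}\label{eq:step2}
\|\hat p-p_0\|_{(J)}+\|\hat\nu-\nu_0\|_{(J)}=O_p(N^{-1/2+\delta'}).
\end{equation}
Since $g_0\hat p-\hat\nu=g_0(\hat p-p_0)+(\nu_0-\hat\nu)$, Lemma \ref{l:test} shows that $\|g_0\hat p-\hat\nu\|_{(J)}$ obeys the same bound.

For each fixed integer $J$, the constraint \eqref{eq:ghat} is thus feasible w.p.a.1. The selected integer is then at least $J$. As the norm increases and the tolerance decreases with $J$, we obtain $\|\hat g\hat p-\hat\nu\|_{(J)}\le N^{-1/2+1/J}$ w.p.a.1. Taking $J>\max(2J_\alpha,2/\delta)$ and using \eqref{eq:step2} gives \eqref{eq:close} w.p.a.1. Because $\delta$ is arbitrary, \eqref{eq:concl} proves (a) and (b).

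For (c), coverage follows from $SSR(p_0,g_0p_0)=O_p(N^{-1})$. By Lemma \ref{l:dev}, w.p.a.1 every pair in the definition of $CI$ has $SSR_0(p,gp)\le4L/N$. By Lemma \ref{l:stab}, all these pairs satisfy \eqref{eq:close}, and hence \eqref{eq:concl}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:low}}]
(a) Let $k=m=T$, $F=I_T$ and $\Lambda_i=I_T+E_i$, where all entries of $E_i$ and $V_i$ are independent and uniform on $[-1,1]$. Conditionally on almost every sequence $E_1,E_2,\dots$, Assumption \ref{ass:load} holds. In one model let $y_{i,t}=(V_i)_{t1}$, and in another let $y_{i,t}=(E_i)_{t1}$. Both are linear models with interactive effects, and both satisfy Assumptions \ref{ass:err} and \ref{ass:g} for suitable $R$ and $M$. The APE of the first regressor is one in the first model and zero in the second.

Since $X_i=I_T+E_i+V_i$, the data have the same distribution in the two models once the $E_i$ are integrated out. An estimator that was consistent for almost every sequence of loadings would, by dominated convergence, tend to both one and zero under this distribution.

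(b) Let $k=m=1$, $T=2$, $f_t=\Lambda_i=1$, $A=\{1\}$ and $B=\{2\}$, with $v_{i,1}$ and $v_{i,2}$ independent draws from $p_0$. For $j\ge1$, let $I_j:=(2^{-j},2^{1-j})$, with midpoint $s_j$ and half-length $l_j$. On $I_j$, let $p_0$ have density $1/N_j$ and an atom of mass $2^{-j-2}$ at $s_j$. Here $N_j\ge4096$ is an increasing sequence chosen below. Extend $p_0$ symmetrically to $[-1,0)$, and put the remaining mass at zero. Then Assumption \ref{ass:err}(b)--(d) holds.

Fix $j$ and let $N=N_j$. We compare $g_0=1/2$ with $g_0=1/2+h$, where
\begin{equation*}
h(v):=\tfrac1{10}N^{-1/2}(v-s_j)\exp\{\tfrac18L[l_j^2-(v-s_j)^2]\}.
\end{equation*}
On $U_1$ we have $|h|\le4N^{-1/4}\le1/2$, so both functions belong to $\mathcal G$. On $[-1,1]\setminus I_j$ we have $|h|\le N^{-1/2}/5$. On $I_j$ we have $|h|\le1/10$ and $h(s_j)=0$. Hence $\int h^2dp_0\le1/(20N)$. The chi-square divergence between the two samples of $(y_i,V_i)$ is at most $(1+4\int h^2dp_0)^N-1\le e^{1/5}-1$, and so their total variation distance is below $1/4$.

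Separating the atom at $s_j$ from the rest of $p_0$, the two APEs differ by
\begin{equation*}
\int h'dp_0\ge N^{-1/2}\big[\tfrac1{10}2^{-j-2}N^{l_j^2/8}-1-L\big].
\end{equation*}
Choose $N_j$ so large that this exceeds $2\omega_NN^{-1/2}$. The choice does not depend on the later terms of the sequence. The events that $\tilde\tau$ lies within $\omega_NN^{-1/2}$ of each APE are then disjoint, so the two error probabilities sum to at least $3/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:slope}}]
Let $n:=|A|\ge2$ and label the periods in $A$ as $1,\dots,n$. Since $n>m$, there is a unit vector $w\in\R^n$ with $F_A'w=0$.

\emph{Step 1: Reduction.} Let $H$ be the empirical distribution of the $\gamma_i$. Since $\bar x_t=\bar\Lambda'f_t+\bar v_t$ and $G$ is Lipschitz, $\sup_{\mathcal C}|g_{\beta_0,H}-g_0|=O_p(N^{-1/2})$. So $g_{\beta_0,H}$ can replace $g_0$ in the feasibility argument after \eqref{eq:step2}, and Theorem \ref{th:main}(a) holds for $g_{\hat\beta,\hat H}$. Replacing $\bar x_t$ by $\bar\Lambda'f_t$ in this function costs another $O_p(N^{-1/2})$.

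Fix a small $\delta>0$ and put $\epsilon:=N^{-1/2+\delta}$. Then, w.p.a.1, $\sup_S|\Delta|\le\epsilon$, where
\begin{equation*}
\Delta(v):=\int\prod_{t=1}^nG(\hat\beta'v_t+c_t)\,d\tilde H(c)-\int\prod_{t=1}^nG(\beta_0'v_t+c_t)\,dH_0(c).
\end{equation*}
Here $\tilde H$ and $H_0$ are probability measures on a fixed bounded subset of $w^\perp$, namely the distributions of $F_A\bar\Lambda\gamma$ under $\hat H$ and $H$. The rest of the argument is deterministic. We show that $\|\hat\beta-\beta_0\|\le\epsilon N^{o(1)}$, which suffices.

\emph{Step 2: Derivatives.} The distribution $p_0$ has mean zero and is not concentrated on a hyperplane, so $S$ contains a cube $[-r_0,r_0]^d$. Take $r_0<\rho/4$. A Taylor polynomial of degree at most $CL$ approximates $\Delta$ to within $N^{-1}$ on the polydisc of radius $2r_0$. Apply Markov's inequality to this polynomial on the cube, and Cauchy's estimate to the remainder. For every multi-index $j$ with $|j|\le L$, we obtain
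\begin{equation}\label{eq:der}
|\partial^j\Delta(0)|\le\epsilon(CL)^{2|j|}.
\end{equation}
The gradient of $\Delta$ with respect to $v_1$ at zero has the form $\tilde\omega\hat\beta-\omega\beta_0$, with $\tilde\omega,\omega\in[1/C,C]$. If $\beta_0=0$, the proof is complete. Otherwise put $\sigma_0:=\|\beta_0\|$, $u:=\beta_0/\sigma_0$ and $\tilde\sigma:=\hat\beta'u$. Then $\|\hat\beta-\tilde\sigma u\|\le C\epsilon L^2$ and $\tilde\sigma\in[1/C,C]$.

It remains to bound $|\tilde\sigma-\sigma_0|$. For $a\in\R^n$, define
\begin{equation*}
\Gamma_{\sigma,H}(a):=\int\prod_{t=1}^nG(\sigma a_t+c_t)\,dH(c).
\end{equation*}
Setting $v_t=a_tu$ shows that \eqref{eq:der} also holds for $\Gamma_{\tilde\sigma,\tilde H}-\Gamma_{\sigma_0,H_0}$.

\emph{Step 3: Probit.} For either pair $(\sigma,H)$, let
\begin{equation*}
\Omega(a):=\partial_1\cdots\partial_n\Gamma_{\sigma,H}(a)=\sigma^n(2\pi)^{-n/2}\int e^{-\|\sigma a+c\|^2/2}dH(c).
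\end{equation*}
Since $w'c=0$, the second derivative of $\Omega$ at zero in the direction $w$ equals $-\sigma^2\Omega(0)$. Also, $\Omega(0)\ge1/C$. Hence \eqref{eq:der} gives $|\tilde\sigma^2-\sigma_0^2|\le C\epsilon L^{2n+4}$.

\emph{Step 4: Logit, comparison of moments.} Suppose that $\tilde\sigma\ne\sigma_0$. Label the two pairs $(\sigma_1,H_1)$ and $(\sigma_2,H_2)$ so that $\theta:=\sigma_2/\sigma_1\in[1/C,1)$. Wang and Louis (2003) show that
\begin{equation*}
G(\theta s)=\int G(s+\zeta)b_\theta(\zeta)\,d\zeta,\qquad b_\theta(\zeta):=\frac{\sin\pi\theta}{2\pi(\cosh\theta\zeta+\cos\pi\theta)},
\end{equation*}
where $b_\theta$ is a probability density with mean zero and variance $\pi^2(\theta^{-2}-1)/3$. Thus $\Gamma_{\sigma_2,H_2}=\Gamma_{\sigma_1,H_*}$. Here $H_*$ is the distribution of $c/\theta+\zeta$, where $c\sim H_2$ and $\zeta_1,\dots,\zeta_n$ are independent draws from $b_\theta$, independent of $c$.

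Let $D:=\lceil(L+2)^{1-1/n}\rceil$, so that $D\log L=o(L)$. From $G'=G(1-G)$ we get $G^{l+1}=\prod_{s=1}^l(1-\partial/s)G$, and the absolute coefficients of this differential operator sum to $l+1$. Moreover,
\begin{equation*}
\partial^j\Gamma_{\sigma_1,H}(0)=\sigma_1^{|j|}\int\prod_{t=1}^n(\partial^{j_t}G)(c_t)\,dH(c).
\end{equation*}
Therefore \eqref{eq:der} implies
\begin{equation}\label{eq:mom}
\Big|\int\prod_{t=1}^nG(c_t)^{l_t}\,d(H_1-H_*)\Big|\le\epsilon(CL)^{CD}\quad\text{whenever }1\le l_t\le2D+1\text{ for all }t.
\end{equation}

\emph{Step 5: Logit, a test function.} We construct a function that nearly vanishes on $w^\perp$, where $H_1$ is concentrated, but detects the mass of $H_*$ away from it. Consider
\begin{equation*}
q(c):=\sum_{j\in\{0,\dots,D\}^n}q_je^{j'c}.
\end{equation*}
Require the Taylor coefficients at zero of the restriction of $q$ to $w^\perp$ to vanish up to order $\lceil L\rceil$. This imposes at most $(L+2)^{n-1}<(D+1)^n$ homogeneous linear conditions, so there is a real solution with $\sum_jq_j^2=1$. For any fixed $C_2$, all large $N$, and all $c\in w^\perp$ with $\|c\|\le C_2$,
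\begin{equation}\label{eq:qsmall}
|q(c)|\le(D+1)^{n/2}\sum_{l>L}\frac{(\sqrt nDC_2)^l}{l!}\le(D+1)^{n/2}\Big(\frac{e\sqrt nDC_2}{L}\Big)^L\le N^{-1}.
\end{equation}
On the other hand, $\int_{[0,1]^n}q^2dc\ge C^{-D}$. To see this, view $q$ as a polynomial in $(e^{c_1},\dots,e^{c_n})\in[1,e]^n$, and expand it in products of orthonormal Legendre polynomials, whose coefficients are at most $C^D$.

Let $E:=\{b\in w^\perp:\|b\|\le C_1\}$, with $C_1$ chosen below, and define the non-negative function
\begin{equation*}
\Psi(c):=\prod_{t=1}^nG(c_t)[1-G(c_t)]^{2D}\int_Eq(c+b)^2\,db .
\end{equation*}
We have $e^{ls}[1-G(s)]^{2D}=G(s)^l[1-G(s)]^{2D-l}$ for $0\le l\le2D$. So $\Psi$ is a linear combination of the products in \eqref{eq:mom}, with absolute coefficients that sum to at most $C^D$. By \eqref{eq:qsmall}, $\int\Psi\,dH_1\le CN^{-2}$. Hence
\begin{equation}\label{eq:up}
\int\Psi\,dH_*\le\epsilon(CL)^{CD}.
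\end{equation}

For a lower bound, relabel the periods so that $w_1\ne0$, and let $e_1$ be the first coordinate vector. By Chebyshev's inequality, there is a constant $C_3$ such that $c_*:=c/\theta+(0,\zeta_2,\dots,\zeta_n)'$ satisfies $\|c_*\|\le C_3$ with probability at least $1/2$. The map $(\zeta_1,b)\mapsto c_*+\zeta_1e_1+b$ is an affine bijection from $\R\times w^\perp$ onto $\R^n$, with Jacobian $|w_1|$. Choose $C_1$ so that the image of $[-C_1,C_1]\times E$ contains $[0,1]^n$ whenever $\|c_*\|\le C_3$.

For $|\zeta_1|\le C_1$ we have $b_\theta(\zeta_1)\ge(1-\theta)/C$, and the product in front of the integral in $\Psi(c_*+\zeta_1e_1)$ is at least $C^{-D}$. Conditioning on $c_*$ and integrating over $\zeta_1$ gives
\begin{equation*}
\int\Psi\,dH_*\ge(1-\theta)C^{-D}\int_{[0,1]^n}q^2dc\ge(1-\theta)C^{-2D}.
\end{equation*}
Comparing this with \eqref{eq:up} yields $1-\theta\le\epsilon(CL)^{CD}=\epsilon N^{o(1)}$, as required.
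\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Altonji, J. G., and R. L. Matzkin (2005). Cross section and panel data estimators for nonseparable models with endogenous regressors. \emph{Econometrica} 73, 1053--1102.

Boneva, L., and O. Linton (2017). A discrete-choice model for large heterogeneous panels with interactive fixed effects with an application to the determinants of corporate bond issuance. \emph{Journal of Applied Econometrics} 32, 1226--1243.

Brudnyi, Yu. A., and M. I. Ganzburg (1973). On an extremal problem for polynomials in $n$ variables. \emph{Mathematics of the USSR--Izvestiya} 7, 345--356.

Capitao-Miniconi, J., E. Gassiat and L. Leh\'ericy (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.

Chamberlain, G. (2010). Binary response models for panel data: Identification and information. \emph{Econometrica} 78, 159--168.

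Chen, L., and M. Zhang (2023). Common correlated effects estimation of nonlinear panel data models. arXiv:2304.13199.

Chen, M., I. Fern\'andez-Val and M. Weidner (2021). Nonlinear factor models for network and panel data. \emph{Journal of Econometrics} 220, 296--324.

Chernozhukov, V., B. Deaner, Y. Gao, J. Hausman and W. K. Newey (2026). Linear estimation of structural and causal effects for nonseparable panel data. arXiv:2607.28291.

Comte, F., and J. Kappus (2015). Density deconvolution from repeated measurements without symmetry assumption on the errors. \emph{Journal of Multivariate Analysis} 140, 31--46.

Dano, K., B. E. Honor\'e and M. Weidner (2025). Binary choice logit models with general fixed effects for panel and network data. arXiv:2508.11556.

Davezies, L., X. D'Haultf{\oe}uille and L. Laage (2021). Identification and estimation of average causal effects in fixed effects logit models. arXiv:2105.00879.

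Deaner, B. (2018). Proxy controls and panel data. arXiv:1810.00283.

Ditzen, J., Y. Karavias and J. Westerlund (2026). Threshold regression for fixed-$T$ panel data with interactive fixed effects. \emph{Oxford Bulletin of Economics and Statistics}, doi:10.1111/obes.70102.

Evdokimov, K. (2010). Identification and estimation of a nonparametric panel data model with unobserved heterogeneity. Working paper.

Evdokimov, K., and H. White (2012). Some extensions of a lemma of Kotlarski. \emph{Econometric Theory} 28, 925--932.

Freyberger, J. (2018). Non-parametric panel data models with interactive fixed effects. \emph{Review of Economic Studies} 85, 1824--1851.

Honor\'e, B. E., and A. Lewbel (2002). Semiparametric binary choice panel data models without strictly exogeneous regressors. \emph{Econometrica} 70, 2053--2063.

H\"ormander, L. (1983). \emph{The Analysis of Linear Partial Differential Operators I}. Springer.

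Johnson, E. G. (2004). Identification in discrete choice models with fixed effects. Working paper.

Kato, K., Y. Sasaki and T. Ura (2021). Robust inference in deconvolution. \emph{Quantitative Economics} 12, 109--142.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific Journal of Mathematics} 20, 69--76.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory of Probability and Its Applications} 35, 454--466.

Levin, B. Ya. (1980). \emph{Distribution of Zeros of Entire Functions}, revised edition. American Mathematical Society.

Liu, L., A. Poirier and J.-L. Shiu (2021). Identification and estimation of partial effects in nonlinear semiparametric panel models. arXiv:2105.12891.

Neyman, J., and E. L. Scott (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.

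Pesaran, M. H. (2006). Estimation and inference in large heterogeneous panels with a multifactor error structure. \emph{Econometrica} 74, 967--1012.

R\"ucker, M., M. Vogt and O. Linton (2026). High-dimensional panel data models with interactive fixed effects: Beyond the linear case. arXiv:2608.02055.

Schennach, S. M. (2004). Nonparametric regression in the presence of measurement error. \emph{Econometric Theory} 20, 1046--1093.

Wang, Z., and T. A. Louis (2003). Matching conditional and marginal shapes in binary random intercept models using a bridge distribution function. \emph{Biometrika} 90, 765--775.

Westerlund, J., Y. Petrova and M. Norkut\.e (2019). CCE in fixed-$T$ panels. \emph{Journal of Applied Econometrics} 34, 746--761.

Xu, H., W. Miao, G. Dhaene and J. Beyhum (2026). Bootstrap inference in nonlinear panel data models with interactive fixed effects. arXiv:2604.26826.
\par}

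\end{document}
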